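\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

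\title{The Size of Complete Test Suites for Weighted Automata:\\ A Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a minimal deterministic automaton with $n$ states, $O(n^2)$ tests expose every faulty implementation with at most $n$ states. The test suite behind this theorem of Vasilevskii and Chow was recently extended to automata with effects, but with a guarantee that no longer refers to the number of states. We ask what the original guarantee costs, for any method of testing.

For automata weighted in a commutative semiring, we prove a trichotomy. The worst-case number of tests is $\Theta(n^2)$ over chain rings and over regular domains of dimension at most two, it is $2^{\Theta(n)}$ over the other additively cancellative semirings, and it is at least $2^{\Omega(n^2)}$ without cancellation. This classification holds for every finitely generated commutative semiring except the finite local rings whose maximal ideal is not principal. In particular, non-deterministic automata need $2^{\Theta(n^2)}$ tests, and the same method shows that probabilistic automata need $2^{\Theta(n)}$. We also prove, for all commutative semirings, that tests of polynomial length suffice if and only if addition is cancellative.
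\end{abstract}

\section{Introduction}

The \emph{W-method} of Vasilevskii~\cite{Vas73} and Chow~\cite{Cho78} makes two promises about a minimal deterministic automaton with $n$ states. Its test suite is \emph{small}: over a fixed alphabet, it consists of $O(n^2)$ words. Its test suite is also \emph{complete}: a black-box implementation with at most $n$ states that is correct on these words is correct on all words. The only thing the tester has to assume about the black box is a bound on its size.

These promises matter in \emph{active automata learning}~\cite{Ang87}, where test suites stand in for equivalence queries. Learning algorithms are available for weighted automata over various semirings~\cite{vHKRS20,BLS26}, and one would like to make the same promises there.

Kocsis and Rot~\cite{KR25} generalised the W-method to automata in monoidal closed categories. Kocsis, Koenders, Moerman and Rot~\cite{KKMR26} then developed it for automata whose effects are given by a commutative monad, with non-deterministic and weighted automata as the main instances. Their completeness theorem rests on a different assumption: the reachable configurations of the implementation must be generated by those reached on a prescribed set of words. This leaves a basic question unanswered. \emph{For which effects are there small test suites that are complete for all implementations with no more states than the specification?}

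We study this question for the effects given by commutative semirings, and we allow arbitrary test suites. The answer depends on the algebra of the weights, and it falls into the three cases of Table~\ref{tab:main}. Small test suites can exist only if the weights form a ring, and even then they often do not. They exist over $\Z/8$ but not over $\Z/6$, and over $\Q[x,y]$ but not over $\Q[x,y,z]$. For non-deterministic automata, the number of tests needed is, up to a constant in the exponent, the number of all possible implementations.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Weights & Number of tests & Examples\\
\midrule
chain ring, or regular domain of $\dim\le 2$ & $\Theta(n^2)$ & fields, $\Z$, $\Z[x]$, $\Q[x,y]$, $\Z/2^{32}$\\
other cancellative semiring & $2^{\Theta(n)}$ & $\N$, $\R_{\ge0}$, $\Z/6$, $\Z[\sqrt5]$, $\Z[x,y]$\\
non-cancellative semiring & at least $2^{\Omega(n^2)}$ & Boolean, tropical\\
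\bottomrule
\end{tabular}
\caption{The trichotomy (Theorem~\ref{thm:main}). The middle row assumes a Noetherian ring of differences and excludes Artinian local rings.}
\label{tab:main}
\end{table}

The difficulty lies in the lower bounds. The classical way to defeat a test suite is Moore's \emph{combination lock}~\cite{Moo56}, a chain of extra states that misbehaves on one secret word. In our setting the specification is minimal and the implementation has no extra states. Every state of the lock must therefore also do a job that the specification requires, without the two roles interfering. Over a field this is impossible for a long lock. We construct such locks in all cases of the second row of the table, and in the third row we hide a whole table of $\Omega(n^2)$ bits in $n$ states.

Our second result concerns the \emph{length} of tests and has no side conditions. If addition is cancellative, two inequivalent $n$-state automata differ on a word of length $O(n^4)$, with a constant independent of the semiring. Otherwise the shortest such word can be exponentially long.

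Section~\ref{sec:prelim} fixes definitions and states the two theorems. Section~\ref{sec:small} constructs small test suites, Section~\ref{sec:large} gives the lower bounds, and Section~\ref{sec:length} treats length. Section~\ref{sec:applications} specialises the results to familiar kinds of automata. Related work and remaining questions are discussed in Sections~\ref{sec:related} and~\ref{sec:conclusion}. Proofs not given in the text are in the appendices.

We use standard commutative algebra, as found in~\cite{Mat86}, only for the statements about rings. The lower bounds for non-deterministic and probabilistic automata do not depend on it.

\section{Weighted automata and test suites}\label{sec:prelim}

We fix a finite alphabet $\Sigma$ containing two distinct letters $a$ and $b$. Semirings and rings are commutative and satisfy $0\ne1$, unless stated otherwise. Throughout, $S$ is a semiring.

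\begin{definition}
An \emph{automaton} over $S$ with $n$ states is a triple $(u,M,v)$, where $u\in S^{1\times n}$, $v\in S^{n\times 1}$, and $M_\sigma\in S^{n\times n}$ for $\sigma\in\Sigma$. For a word $w=\sigma_1\cdots\sigma_l$ we put $M_w=M_{\sigma_1}\cdots M_{\sigma_l}$. The \emph{behaviour} of the automaton is the function $w\mapsto uM_wv$. Automata with the same behaviour are \emph{equivalent}. An automaton is \emph{minimal} if no equivalent automaton over $S$ has fewer states.
\end{definition}

\begin{example}
These are the finite effectful automata of~\cite{KKMR26} for the monad of formal $S$-linear combinations. Over the Boolean semiring $\B=(\{0,1\},\vee,\wedge)$ they are the non-deterministic finite automata (NFAs). An NFA can also be read as an automaton over any $S$ with weights $0$ and $1$. Its behaviour then counts the accepting runs in $S$.
\end{example}

\begin{definition}
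A \emph{test suite} is a set $T\subseteq\Sigma^*$. It is \emph{$m$-complete} for an automaton $\aut S$ if every automaton with at most $m$ states that agrees with $\aut S$ on $T$ is equivalent to $\aut S$.
\begin{itemize}
\item $\tau_S(n)$ is the least $t$ such that every minimal automaton with $n$ states has an $n$-complete test suite of at most $t$ words.
\item $\lambda_S(n)$ is the least $l$ such that $\Sigma^{\le l}$ is $n$-complete for every automaton with at most $n$ states.
\end{itemize}
Either value is $\infty$ if no such integer exists.
\end{definition}

Minimality is essential in the definition of $\tau_S$. Without it, combination locks give an exponential lower bound even for deterministic automata.

A semiring is \emph{cancellative} if $x+c=y+c$ implies $x=y$. In that case it embeds in its ring of differences $S^\pm$. A \emph{chain ring} is a local ring whose maximal ideal is generated by a nilpotent element $\pi$. Its \emph{index} is the least $e$ with $\pi^e=0$. Fields are the chain rings of index $1$, and $\Z/p^e$ is a chain ring of index $e$ for a prime $p$. A \emph{regular domain} is a Noetherian integral domain whose localisations at prime ideals are regular local rings. Dimension means Krull dimension. Thus the regular domains of dimension at most one are the fields and the Dedekind domains.

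The constants implicit in the following theorems may depend on $S$ and $\Sigma$. Lower bounds hold for all sufficiently large $n$.

\begin{theorem}[Number of tests]\label{thm:main}\hfill
\begin{enumerate}[(1)]
\item If $S$ is a chain ring or a regular domain of dimension at most two, then $\tau_S(n)=\Theta(n^2)$.
\item Suppose $S$ is cancellative and $S^\pm$ is Noetherian. If $S$ is neither an Artinian local ring nor a regular domain of dimension at most two, then $\tau_S(n)=2^{\Theta(n)}$.
\item If $S$ is not cancellative, then $\tau_S(n)\ge 2^{\Omega(n^2)}$. If $S$ is also finite, then $\tau_S(n)=2^{\Theta(n^2)}$.
\end{enumerate}
\end{theorem}

A finitely generated ring is Noetherian, and it is finite if it is Artinian. Hence the only finitely generated semirings not covered by the theorem are the finite local rings with a non-principal maximal ideal.

\begin{theorem}[Length of tests]\label{thm:length}
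If $S$ is cancellative, then $\lambda_S(n)<16(|\Sigma|+2)n^4$. Otherwise, $\lambda_S(n)\ge2^{\Omega(n)}$.
\end{theorem}

\section{Small test suites}\label{sec:small}

In this section the weights form a ring $R$. For $f\colon\Sigma^*\to R$ and $x\in\Sigma^*$, the \emph{residual} $f_x$ is the function $w\mapsto f(xw)$. We write $F_f$ for the $R$-module spanned by the residuals of $f$.

\begin{definition}
A \emph{cover} for an automaton $(u,M,v)$ is a set of words $D\ni\eps$ such that every vector $uM_w$ is a linear combination of the vectors $uM_x$ with $x\in D$. A \emph{characteriser} for $f$ is a set of words $W\ni\eps$ such that no non-zero element of $F_f$ vanishes on $W$.
\end{definition}

The next lemma is the linear form of the completeness theorems of~\cite{KR25,KKMR26}.

\begin{lemma}\label{lem:w}
Let $W$ be a characteriser for $f$ and let $D$ be a cover for an automaton $\aut M$. If the behaviour of $\aut M$ agrees with $f$ on $D\,\Sigma^{\le1}W$, then it equals $f$.
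\end{lemma}

To use the lemma, we must derive a cover for the implementation from a bound on its size. Over a field this is the familiar dimension count. Over $\Z/4$ that count fails: a specification whose values are all even may account for only half of the length of the module $R^n$. Counting generators repairs the argument.

\begin{proposition}\label{prop:chain}
Let $R$ be a chain ring of index $e$, and let $\aut S$ be a minimal automaton with $n$ states. There are sets $C$ and $W$ of at most $n+1$ words each such that, for all $k\ge0$, the test suite $C\,\Sigma^{\le ek+1}W$ is $(n+k)$-complete for $\aut S$.
\end{proposition}

Over a domain, we can pass to the field of fractions. The specification need not remain minimal there, and every state it loses acts as an extra state of the implementation. For regular domains of dimension at most two, at most two states are lost.

\begin{proposition}\label{prop:regular}
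Let $R$ be a regular domain of dimension $d\le2$, and let $\aut S$ be a minimal automaton with $n$ states. There are sets $C$ and $W$ of at most $n+1$ words each such that, for all $k\ge0$, the test suite $C\,\Sigma^{\le k+d+1}W$ is $(n+k)$-complete for $\aut S$.
\end{proposition}

\section{Large test suites}\label{sec:large}

All lower bounds use only the letters $a$ and $b$. Any other letter acts by the zero matrix.

\subsection{Overview: hiding faults in a minimal automaton}

We need specifications that are provably minimal, and we obtain them from a property of matrices. The terminology follows Cohn~\cite{Coh06}. We write $\oplus$ for the block diagonal sum.

\begin{definition}
A $\rho\times\rho$ matrix $H$ over $S$ is \emph{full} if it is not the product of a $\rho\times m$ matrix and an $m\times\rho$ matrix with $m<\rho$. It is \emph{stably full} if $I_j\oplus H$ is full for all $j\ge0$.
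\end{definition}

Homomorphisms preserve factorisations. So $H$ is stably full as soon as its image under some semiring homomorphism is.

\begin{definition}
A \emph{core} of shape $(p,\rho,q)$ is a triple $(P,N,Q)$ with $P\in S^{p\times\rho}$, $N_a,N_b\in S^{\rho\times\rho}$ and $Q\in S^{\rho\times q}$. It is \emph{tight} if $PQ$ has a stably full $\rho\times\rho$ submatrix. A \emph{variant} of it is a core $(P',N',Q')$ of the same shape. The \emph{fault set} of the variant is
\[
\{(i,w,j)\mid w\in\{a,b\}^*,\ (P'N'_wQ')_{ij}\ne(PN_wQ)_{ij}\}.
\]
\end{definition}

A core is an automaton with $p$ initial and $q$ final vectors. Tightness says that all $\rho$ states are needed already on the empty word. To turn a core into an ordinary automaton, we add two paths that select a row of $P$ and a column of $Q$. This can be done without creating a redundant state.

\begin{lemma}\label{lem:frame}
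Suppose that a tight core of shape $(p,\rho,q)$ has $K$ variants whose fault sets are non-empty and pairwise disjoint. Then for every $n\ge p+\rho+q+2$ there are a minimal automaton with $n$ states and $K$ automata with $n$ states that differ from it on non-empty, pairwise disjoint sets of words. In particular, $\tau_S(n)\ge K$.
\end{lemma}

\begin{example}\label{ex:quadratic}
Over a ring, take $P=Q=I_\rho$ and $N_a=N_b=0$. This core is tight, as one sees by passing to a residue field. For $i\ne j$, changing the entry $(i,j)$ of $N_a$ to $1$ gives a variant with fault set $\{(i,a,j)\}$. Hence $\tau_R(n)=\Omega(n^2)$ for every ring $R$.
\end{example}

\begin{remark}
Lower bounds obtained from Lemma~\ref{lem:frame} also apply to adaptive and randomised testers. Fix the random choices of a tester that asks at most $t$ words, and run it on the specification. It receives exactly the same answers from at least $K-t$ of the $K$ faulty implementations.
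\end{remark}

\subsection{Combination locks without extra states}

Let $S$ be cancellative. We look for a direction in the state space that the initial vectors do not excite and the final vectors do not observe. Over a field, such a direction could be removed, saving a state. The next definition describes the situation in which it cannot.

\begin{definition}\label{def:gadget}
A \emph{gadget} consists of square matrices $P_0,Q_0$ over $S$, a row $\alpha$ and a column $\beta$ over $S^\pm$, all of matching size, such that:
\begin{enumerate}[(G1)]
\item the sum $(P_0Q_0)^{\oplus k}$ of $k$ copies of $P_0Q_0$ is stably full over $S$ for all $k\ge1$;
\item $P_0\beta=0$, $\alpha Q_0=0$, and the scalar $\alpha\beta$ is not nilpotent;
\item if $S$ is not a ring, then each of $\alpha$ and $\beta$ has entries $\pm1$ that sum to zero.
\end{enumerate}
\end{definition}

\begin{example}
Over $\Z/6$, take $P_0=Q_0=3$ and $\alpha=\beta=4$. A specification built from this gadget needs every state of its core modulo $2$, while these states are idle modulo $3$.
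\end{example}

Placing $k+1$ copies of a gadget in a row, we can pass a signal from each to the next along the hidden directions. The signal reaches the output on just one of $2^k$ words.

\begin{proposition}\label{prop:lock}
If a cancellative semiring $S$ has a gadget, then $\tau_S(n)\ge2^{\Omega(n)}$.
\end{proposition}

It remains to find gadgets. When $S$ is not a ring, we check fullness in the Boolean semiring, using the following result of Borger and Grinberg.

\begin{lemma}[\cite{BG16}]\label{lem:bg}
A commutative semiring that is not a ring has a homomorphism to $\B$.
\end{lemma}

We use a standard example of a matrix whose non-negative rank exceeds its rank~\cite{CR93}:
\begin{equation}\label{eq:delta}
\Delta=\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&0&1&0\\0&1&0&1\end{pmatrix},
\qquad\text{for which}\qquad
\Delta\Delta\tp=\begin{pmatrix}2&0&1&1\\0&2&1&1\\1&1&2&0\\1&1&0&2\end{pmatrix}.
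\end{equation}

\begin{lemma}\label{lem:boolean}
Suppose $S$ is not a ring. A block triangular matrix over $S$ is stably full if each of its diagonal blocks is $(1)$, $\Delta$ or $\Delta\Delta\tp$.
\end{lemma}

\begin{proposition}\label{prop:nonring}
Every cancellative semiring that is not a ring has a gadget.
\end{proposition}

\begin{proof}
Take $P_0=\Delta$, $Q_0=\Delta\tp$ and $\alpha=\beta\tp=(1,-1,-1,1)$. Lemma~\ref{lem:boolean} gives (G1). The scalar $\alpha\beta=4$ is not nilpotent, since a homomorphism $S\to\B$ sends all its powers to $1$. The other conditions are immediate.
\end{proof}

Over a ring, the role of $\Delta$ is played by a matrix $G$ of relations between generators of a prime ideal. One copy of $G$ supplies a direction that is not excited, and a transposed copy supplies one that is not observed. Neither is enough for a lock. We join the two by a weight that lies deep enough in the ideal to leave fullness intact.

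\begin{proposition}\label{prop:local}
Let $R$ be a Noetherian ring and let $\fp$ be a prime ideal of positive height. If $R_\fp$ is not a regular local ring of dimension at most two, then $R$ has a gadget.
\end{proposition}

\begin{corollary}\label{cor:rings}
A Noetherian ring has a gadget unless it is an Artinian local ring or a regular domain of dimension at most two.
\end{corollary}

\subsection{Semirings without cancellation}

A lock hides a word of linear length. To hide $\Omega(n^2)$ bits, we store them in the transition table of an automaton. We then arrange that a fault is visible only on words that recite the whole table correctly. Recall that an NFA is \emph{unambiguous} if each word has at most one accepting run.

\begin{lemma}\label{lem:recite}
For every $t\ge1$ there are NFAs $\aut U$ and $\aut N$ over $\{a,b\}$ with $O(t)$ states, and a family of $2^{t(t+1)}$ NFAs $\aut U_A$ obtained from $\aut U$ by deleting transitions, with the following properties. The NFA $\aut U$ is unambiguous, $\aut N$ accepts $\eps$, and the sets $L(\aut U_A)\setminus L(\aut N)$ are non-empty and pairwise disjoint.
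\end{lemma}

Suppose $x+c=y+c$ with $x\ne y$. The implementation for $A$ gives weight $x$ to the runs of $\aut U$ that stay inside $\aut U_A$, and weight $y$ to the other runs. The difference disappears wherever a summand $c$ is present, and $\aut N$ supplies this summand on the words that do not recite a table. Replacing each state of $\aut U$ by four states, governed by $\Delta$, keeps the specification minimal while concealing $A$.

\begin{proposition}\label{prop:noncanc}
If $S$ is not cancellative, then $\tau_S(n)\ge2^{\Omega(n^2)}$.
\end{proposition}

Together, Propositions~\ref{prop:lock}, \ref{prop:nonring} and~\ref{prop:noncanc} give a statement that needs no finiteness assumption.

\begin{corollary}
If $S$ is not a ring, then $\tau_S(n)\ge2^{\Omega(n)}$.
\end{corollary}

\section{Short tests}\label{sec:length}

Over a field, two inequivalent automata with $n$ states differ on a word of length less than $2n$~\cite{Eil74}. The proof bounds a chain of subspaces, and it extends to Noetherian rings with a constant that depends on the ring.

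\begin{lemma}\label{lem:linear}
If $S$ is cancellative and $S^\pm$ is Noetherian, then $\lambda_S(n)=O(n)$. Hence $\tau_S(n)\le2^{O(n)}$.
\end{lemma}

This is the last ingredient of Theorem~\ref{thm:main}; the pieces are assembled in Appendix~\ref{app:rest}.

For Theorem~\ref{thm:length} a different argument is needed, since over an arbitrary ring there is no bound on chains of submodules. The Cayley--Hamilton theorem says that the $m$-th power of an $m\times m$ matrix vanishes modulo lower powers. This reduces the problem to one about nil algebras, which Domokos solved using a degree bound of Derksen and Makam~\cite{DM17}.

\begin{theorem}[\cite{Dom18}]\label{thm:domokos}
Let $\F$ be an infinite field of positive characteristic. Let $A$ be an associative $\F$-algebra, not assumed to be commutative or unital, with $d\ge2$ generators. If $x^m=0$ for all $x\in A$, then every product of $(d+2)m^4$ elements of $A$ is zero.
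\end{theorem}

Because the bound does not depend on the characteristic, it can be transferred to $\Z$ and from there to every ring.

\begin{proposition}\label{prop:span}
Let $M_\sigma$, for $\sigma\in\Sigma$, be $m\times m$ matrices over a ring $R$. Then every $M_w$ is an $R$-linear combination of matrices $M_x$ with $|x|<(|\Sigma|+2)m^4$.
\end{proposition}

\section{Applications}\label{sec:applications}

\subsection{Nondeterministic automata}

\begin{corollary}
For NFAs, $\tau_\B(n)=2^{\Theta(n^2)}$ and $\lambda_\B(n)=2^{\Theta(n)}$.
\end{corollary}

The upper bound on $\lambda_\B$ follows by determinisation, and the rest is contained in the two theorems. For comparison, an NFA with $n$ states has at most $2^n$ configurations, so it has a state cover and a state characteriser, in the sense of~\cite{KKMR26}, of at most $2^n$ words each. The resulting W-suite with parameter $k$ has $2^{O(n+k)}$ words. It is therefore too small to be $n$-complete in general unless $k=\Omega(n^2)$. The change of fault domain made in~\cite{KKMR26} is thus unavoidable for any efficient method.

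\subsection{Weighted automata}

\begin{corollary}
In each of the following families, $\tau_S(n)=\Theta(n^2)$ under the stated condition and $\tau_S(n)=2^{\Theta(n)}$ otherwise.
\begin{enumerate}[(1)]
\item For $S=\Z/m$ with $m\ge2$, the condition is that $m$ is a prime power.
\item For $S=\F[x_1,\dots,x_r]$ with $\F$ a field, it is $r\le2$. For $S=\Z[x_1,\dots,x_r]$, it is $r\le1$.
\item For an order $S$ in a number field, it is that $S$ is the full ring of integers.
\end{enumerate}
\end{corollary}

For infinite semirings without cancellation, there need not be any finite complete test suite.

\begin{example}
Over the tropical semiring $(\N\cup\{\infty\},\min,+)$, consider $f(w)=\min(|w|_a,|w|_b)$ on $\{a,b\}^*$. It is computed by two states, one counting each letter. One state is not enough, because $f(\eps)=f(a)=f(b)=0$ and $f(ab)=1$. Add an $a$-transition of weight $K$ from the state counting $a$ to the state counting $b$. This changes nothing on words of length at most $K$, but it lowers the value of $b^{K+1}a^{K+1}$ to $K$. Since $K$ is arbitrary, $\tau_S(2)=\infty$.
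\end{example}

\subsection{Probabilistic automata}

A \emph{probabilistic automaton} is an automaton $(u,M,v)$ over $\R_{\ge0}$ in which $u$ and all rows of the $M_\sigma$ sum to $1$, and $v$ has entries in $[0,1]$. Minimality and completeness now refer to this class.

\begin{corollary}\label{cor:prob}
In the worst case, the smallest $n$-complete test suite for a minimal probabilistic automaton with $n$ states has $2^{\Theta(n)}$ words.
\end{corollary}

The lower bound holds although each test returns an exact probability. It is therefore an obstacle separate from the sampling problem raised in~\cite{KKMR26}.

\section{Related work}\label{sec:related}

The closest works are~\cite{KR25,KKMR26}, which provide the question and Lemma~\ref{lem:w}. In~\cite{KR25}, the classical completeness proof is split into two steps, and the step that derives a cover from a state bound is left to be handled case by case. Our results show when that step can be carried out at polynomial cost. The fault domains used in both papers are related to those of Vaandrager and Melse~\cite{VM25}. An earlier categorical completeness theorem appears in~\cite{vHSS17}.

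There are complete test suites for non-deterministic finite state machines under a state bound~\cite{LBP94,PY14}. In that setting the tester sees the outputs of individual runs. Here, as in~\cite{KKMR26}, a test reveals only the sum over all runs.

In learning theory, a complete test suite is called a teaching set~\cite{GK95}. De la Higuera~\cite{dlH97} proved negative results for NFAs in the related model of characteristic samples. It is well known that the shortest word rejected by an NFA can be exponentially long~\cite{EKSW05}, and the second half of Theorem~\ref{thm:length} transfers this fact to other semirings. Long counterexamples alone do not force a test suite to contain many words.

The realisation argument in Proposition~\ref{prop:regular} follows ideas of Fliess~\cite{Fli74} and of Rouchaleau and Sontag~\cite{RS79}. Dimension two also appears as a threshold in the work of Dicks and Sontag on Sylvester domains~\cite{DS78}. The $3\times3$ matrix in Appendix~\ref{app:local} is the standard example separating commutative from non-commutative rank~\cite{FR04}. What we add is the use of such rank gaps to hide locks in minimal automata, which makes the threshold exact for testing. The first half of Theorem~\ref{thm:length} is a short deduction from the theorem of Domokos.

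\section{Conclusion}\label{sec:conclusion}

We determined how the guarantee of Vasilevskii and Chow depends on the weights of an automaton. Quadratically many tests suffice over chain rings and over regular domains of dimension at most two, and the W-method attains this bound. In all other cases of Theorem~\ref{thm:main}, every method needs exponentially many tests. Polynomial test length is governed by a single axiom, the cancellation of addition.

\paragraph{Future work.}
Theorem~\ref{thm:main} does not cover Artinian local rings with a non-principal maximal ideal, such as $\F_2[x,y]/(x^2,y^2)$. The gadget of Proposition~\ref{prop:local} needs a non-nilpotent element of the maximal ideal. The proof of Proposition~\ref{prop:chain} needs submodules of $R^m$ to have at most $m$ generators. Both fail for these rings, and we do not know the growth of $\tau_R$. Nor have we classified $\tau_R$ for non-Noetherian rings. It would also be of interest to find the optimal exponent in Theorem~\ref{thm:length}, and to extend both theorems to commutative monads that do not arise from semirings.

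\begin{thebibliography}{99}\small

\bibitem{Ang87} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation}, 75(2):87--106, 1987.

\bibitem{BLS26} N.~Bertram, D.~Luckhardt, and A.~Silva. General semiring conditions for weighted L* termination. arXiv:2610.41184, 2026.

\bibitem{BG16} J.~Borger and D.~Grinberg. Boolean Witt vectors and an integral Edrei--Thoma theorem. \emph{Selecta Mathematica}, 22:595--629, 2016. arXiv:1311.5031.

\bibitem{Cho78} T.~S. Chow. Testing software design modeled by finite-state machines. \emph{IEEE Transactions on Software Engineering}, 4(3):178--187, 1978.

\bibitem{CR93} J.~E. Cohen and U.~G. Rothblum. Nonnegative ranks, decompositions, and factorizations of nonnegative matrices. \emph{Linear Algebra and its Applications}, 190:149--168, 1993.

\bibitem{Coh06} P.~M. Cohn. \emph{Free Ideal Rings and Localization in General Rings}. Cambridge University Press, 2006.

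\bibitem{DM17} H.~Derksen and V.~Makam. Generating invariant rings of quivers in arbitrary characteristic. \emph{Journal of Algebra}, 489:435--445, 2017.

\bibitem{DS78} W.~Dicks and E.~D. Sontag. Sylvester domains. \emph{Journal of Pure and Applied Algebra}, 13:243--275, 1978.

\bibitem{Dom18} M.~Domokos. Polynomial bound for the nilpotency index of finitely generated nil algebras. \emph{Algebra \& Number Theory}, 12(5):1233--1242, 2018. arXiv:1705.01039.

\bibitem{Eil74} S.~Eilenberg. \emph{Automata, Languages, and Machines, Volume A}. Academic Press, 1974.

\bibitem{EKSW05} K.~Ellul, B.~Krawetz, J.~Shallit, and M.-w. Wang. Regular expressions: new results and open problems. \emph{Journal of Automata, Languages and Combinatorics}, 10(4):407--437, 2005.

\bibitem{Fli74} M.~Fliess. Matrices de Hankel. \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 53:197--222, 1974.

\bibitem{For64} O.~Forster. \"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring. \emph{Mathematische Zeitschrift}, 84:80--87, 1964.

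\bibitem{FR04} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'eminaire Lotharingien de Combinatoire}, 52, 2004.

\bibitem{GK95} S.~A. Goldman and M.~J. Kearns. On the complexity of teaching. \emph{Journal of Computer and System Sciences}, 50(1):20--31, 1995.

\bibitem{vHKRS20} G.~van Heerdt, C.~Kupke, J.~Rot, and A.~Silva. Learning weighted automata over principal ideal domains. In \emph{FoSSaCS}, 2020.

\bibitem{vHSS17} G.~van Heerdt, M.~Sammartino, and A.~Silva. CALF: Categorical automata learning framework. In \emph{CSL}, LIPIcs 82, 29:1--29:24, 2017.

\bibitem{dlH97} C.~de la Higuera. Characteristic sets for polynomial grammatical inference. \emph{Machine Learning}, 27:125--138, 1997.

\bibitem{KKMR26} B.~Kocsis, R.~Koenders, J.~Moerman, and J.~Rot. Complete test suites for effectful automata. arXiv:2611.26535, 2026. To appear in \emph{CSL} 2027.

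\bibitem{KR25} B.~Kocsis and J.~Rot. Complete test suites for automata in monoidal closed categories. In \emph{FoSSaCS}, LNCS 15691, 198--219, 2025.

\bibitem{LBP94} G.~Luo, G.~von Bochmann, and A.~Petrenko. Test selection based on communicating nondeterministic finite-state machines using a generalized Wp-method. \emph{IEEE Transactions on Software Engineering}, 20(2):149--162, 1994.

\bibitem{Mat86} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{Moo56} E.~F. Moore. Gedanken-experiments on sequential machines. In \emph{Automata Studies}, 129--153. Princeton University Press, 1956.

\bibitem{PY14} A.~Petrenko and N.~Yevtushenko. Adaptive testing of nondeterministic systems with FSM. In \emph{HASE}, 224--228, 2014.

\bibitem{RS79} Y.~Rouchaleau and E.~D. Sontag. On the existence of minimal realizations of linear dynamical systems over Noetherian integral domains. \emph{Journal of Computer and System Sciences}, 18(1):65--75, 1979.

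\bibitem{VM25} F.~Vaandrager and I.~Melse. New fault domains for conformance testing of finite state machines. In \emph{CONCUR}, LIPIcs 348, 34:1--34:22, 2025.

\bibitem{Vas73} M.~P. Vasilevskii. Failure diagnosis of automata. \emph{Cybernetics}, 9(4):653--665, 1973.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:small}}

We use one standard construction twice. Suppose a module of functions $\Sigma^*\to R$ contains $f$, is closed under residuals, and is generated by $g_1,\dots,g_r$. Then $f$ is the behaviour of an automaton with $r$ states: choose $u$ and $M_\sigma$ with $f=\sum_iu_ig_i$ and $(g_i)_\sigma=\sum_j(M_\sigma)_{ij}g_j$, and put $v_i=g_i(\eps)$.

\begin{proof}[Proof of Lemma~\ref{lem:w}]
Let $\aut M=(u,M,v)$ have behaviour $g$, and put $h=f-g$. Fix $x\in D$ and $\sigma\in\Sigma$. As $D$ is a cover, $uM_{x\sigma}=\sum_{y\in D}c_y\,uM_y$ for some $c_y\in R$, almost all zero. Hence $g_{x\sigma}=\sum_yc_yg_y$. Since $f$ and $g$ agree on $D\Sigma^{\le1}W$, the element $f_{x\sigma}-\sum_yc_yf_y$ of $F_f$ vanishes on $W$, so it is zero. Thus
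\[
h(x\sigma w)=\sum_{y\in D}c_y\,h(yw)\qquad\text{for all }w\in\Sigma^*.
\]
As $h$ vanishes on $D$, induction on $|w|$ gives $h(xw)=0$ for all $x\in D$ and all $w$. Take $x=\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $\pi$ generate the maximal ideal. For a finitely generated module $X$, let $\mu(X)$ be its least number of generators. By Nakayama's lemma, $\mu(X)$ is the dimension of $X/\pi X$ over $R/\pi R$. Since $X$ has finite length, this is also the dimension of the socle $\{\xi\in X\mid\pi\xi=0\}$. So $\mu$ is additive on direct sums and does not increase under passing to quotients or submodules. The length of $X$ is at most $e\mu(X)$.

Let $f$ be the behaviour of $\aut S$. The module $F_f$ is a quotient of the submodule of $R^n$ spanned by the reachable vectors, so $\mu(F_f)\le n$. By minimality and the construction above, $\mu(F_f)=n$. Let $C$ consist of $\eps$ and $n$ words whose residuals generate $F_f$. The socle of $F_f$ has dimension $n$, so there are $n$ words on which no non-zero element of the socle vanishes simultaneously. Let $W$ consist of these and $\eps$. Every non-zero submodule meets the socle, so $W$ is a characteriser.

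Let $(u,M,v)$ have $m\le n+k$ states and agree with $f$ on $C\Sigma^{\le ek+1}W$. Let $U_j\subseteq R^m$ be the span of the vectors $uM_x$ with $x\in C\Sigma^{\le j}$. Define $\phi\colon R^m\to R^W$ by $\phi(\xi)=(\xi M_wv)_{w\in W}$, and let $Z$ be its kernel. For every $j\le ek+1$, the module $\phi(U_j)$ is the restriction of $F_f$ to $W$. Therefore
\[
U_j\subseteq U_0+Z\quad(j\le ek+1),\qquad U_0/(U_0\cap Z)\cong F_f .
\]
Now
\[
\frac{U_0+Z}{U_0\cap Z}\;\cong\;\frac{U_0}{U_0\cap Z}\oplus\frac{Z}{U_0\cap Z}\;\cong\;F_f\oplus\frac{U_0+Z}{U_0}.
\]
The left side is a subquotient of $R^m$, so it needs at most $n+k$ generators. Hence $(U_0+Z)/U_0$ needs at most $k$ generators and has length at most $ek$. It follows that $U_j=U_{j+1}$ for some $j\le ek$. Then $U_j$ contains $u$ and is invariant under every $M_\sigma$. So $C\Sigma^{\le j}$ is a cover, and Lemma~\ref{lem:w} applies.
\end{proof}

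\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $\F$ be the field of fractions of $R$ and let $f$ be the behaviour of $\aut S$. Let $V$ be the $\F$-span of the residuals of $f$, and put $r=\dim V\le n$. As in the previous proof, a minimal automaton for $f$ over $\F$ has $r$ states. We claim that $n\le r+d$.

Let $\Lambda$ be the module of $R$-valued functions in $V$. It contains $f$ and is closed under residuals. Let $E$ be the $R$-submodule of the dual space $V^*$ generated by the evaluations $g\mapsto g(w)$. The space $V$ has a basis of residuals, and the elements of $E$ take values in $R$ on this basis. So $E$ embeds in $R^r$ and is finitely generated. It also spans $V^*$. Hence each $R$-linear map $E\to R$ is given by a unique element of $V^{**}=V$, and $\Lambda\cong\Hom_R(E,R)$.

Dualising a finite presentation of $E$ exhibits $\Lambda$ as the kernel of a map between finitely generated free modules. The ring $R$ has global dimension at most two, so $\Lambda$ is finitely generated and projective. Its rank is $r$. Forster's theorem~\cite{For64} states that a finitely generated module over a Noetherian ring of dimension $d$ that is locally generated by $r$ elements is generated by $r+d$ elements. So $f$ has an automaton over $R$ with $r+d$ states, which proves the claim.

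An implementation over $R$ with at most $n+k$ states is therefore an automaton over $\F$ with at most $r+(k+d)$ states. Apply Proposition~\ref{prop:chain} over $\F$, with $e=1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:frame}}\label{app:frame}

Appending zero rows to $P$ and to all its variants changes neither tightness nor the fault sets. So we may assume $n=p+\rho+q+2$.

We turn a core $(P,N,Q)$ into an automaton with $\rho$ inner states and further states $\iota$, $\omega$, $s_1,\dots,s_p$, $t_1,\dots,t_q$. The only initial state is $\iota$ and the only final state is $\omega$, both with weight $1$. There are two paths of transitions of weight $1$:
\[
\iota\xrightarrow{a}s_1\xrightarrow{a}\cdots\xrightarrow{a}s_p\xrightarrow{a}\omega,
\qquad
\iota\xrightarrow{b}t_q\xrightarrow{b}\cdots\xrightarrow{b}t_1\xrightarrow{b}\omega .
\]
The $b$-transitions from $s_i$ to the inner states are given by row $i$ of $P$. The transitions between inner states are given by $N_a$ and $N_b$. The $a$-transitions from the inner states to $t_j$ are given by column $j$ of $Q$. The behaviour $f$ satisfies
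\[
f(a^{p+1})=f(b^{q+1})=1,\qquad f(a^ib\,w\,ab^j)=(PN_wQ)_{ij}\quad(1\le i\le p,\ 1\le j\le q),
\]
and it is zero on all other words. The triple $(i,w,j)$ can be recovered from the word $a^ibwab^j$ by locating its first $b$ and its last $a$. So the automata of the $K$ variants differ from that of the core on non-empty, pairwise disjoint sets of words. An $n$-complete test suite must meet each of these sets.

It remains to prove minimality. Consider the matrix $(f(xy))_{x,y}$ with
\begin{align*}
\text{rows }x:&\quad a^i\ \ (0\le i\le p+1), && b^i\ \ (1\le i\le q), && a^ib\ \ (1\le i\le p),\\
\text{columns }y:&\quad a^{p+1-j}\ \ (0\le j\le p+1), && b^{q+1-j}\ \ (1\le j\le q), && ab^j\ \ (1\le j\le q).
\end{align*}
Apart from $a^{p+1}$ and $b^{q+1}$, every word with a non-zero value begins with $a$, ends with $b$ and has a factor $ba$. So the off-diagonal blocks vanish, and the matrix is $I_{p+2}\oplus I_q\oplus PQ$. By tightness, it has a full $n\times n$ submatrix. If $(u,M,v)$ has $m$ states and behaviour $f$, then $f(xy)=(uM_x)(M_yv)$ factors this submatrix with inner dimension $m$. Hence $m\ge n$. \qed

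\section{Proofs of Proposition~\ref{prop:lock} and Lemma~\ref{lem:boolean}}\label{app:lock}

\begin{proof}[Proof of Proposition~\ref{prop:lock}]
Put $\gamma=\alpha\beta$. Let $\theta=0$ if $S$ is a ring and $\theta=1$ otherwise. Fix $k\ge1$. Let $P$ be $P_0^{\oplus(k+1)}$ with an additional first row whose entries are all $\theta$. Let $Q$ be $Q_0^{\oplus(k+1)}$ with an additional first column whose entries are all $\theta$. Let $N_a=N_b=J$, where all entries of $J$ are $\theta$. This core is tight by (G1), and its dimensions are $O(k)$.

Number the blocks $0,\dots,k$. Let $\alpha_i$ and $\beta_i$ be the copies of $\alpha$ and $\beta$ supported on block $i$. By (G2) and (G3), the following equations hold over $S^\pm$:
\begin{equation}\label{eq:hidden}
P\beta_i=0,\quad J\beta_i=0,\quad\alpha_iJ=0,\quad\alpha_iQ=0,\quad
\alpha_i\beta_i=\gamma,\quad\alpha_i\beta_j=0\ \ (i\ne j).
\end{equation}
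Let $e_1$ be the first unit row vector. For $z=z_1\cdots z_k\in\{a,b\}^k$, define a variant by
\[
P'=P+e_1\tp\alpha_0,\qquad N'_\sigma=J+\sum_{i\,:\,z_i=\sigma}\beta_{i-1}\alpha_i,\qquad Q'=Q+\beta_ke_1 .
\]
Its entries lie in $S$. This is clear if $S$ is a ring. Otherwise, each modified entry is $1\pm1$, because the matrices $\beta_{i-1}\alpha_i$ occupy different blocks.

Expand $P'N'_wQ'$ by choosing in every factor either the original matrix or an added term. By~\eqref{eq:hidden}, a product vanishes if an original matrix is adjacent to an added term. A product of added terms only has the form
\[
e_1\tp\,(\alpha_0\beta_{i_1-1})(\alpha_{i_1}\beta_{i_2-1})\cdots(\alpha_{i_l}\beta_k)\,e_1,
\qquad\text{where }w=z_{i_1}\cdots z_{i_l}.
\]
It vanishes unless $(i_1,\dots,i_l)=(1,\dots,k)$. So $P'N'_wQ'-PN_wQ$ is $\gamma^{k+1}e_1\tp e_1$ for $w=z$ and is zero otherwise. As $\gamma$ is not nilpotent, the fault set is $\{(1,z,1)\}$. Lemma~\ref{lem:frame} gives $\tau_S(n)\ge2^k$ whenever $n$ exceeds a constant multiple of $k$.
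\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boolean}]
By Lemma~\ref{lem:bg} we may assume $S=\B$. Adding $I_j$ only adds diagonal blocks $(1)$, so it suffices to prove fullness. A factorisation over $\B$ with inner dimension $m$ covers the non-zero entries by $m$ rectangles, each consisting of non-zero entries. No rectangle meets two diagonal blocks, since it would then contain an entry of a zero block. So it suffices to show that each diagonal block meets at least as many rectangles as it has rows.

This is clear for $(1)$. In each matrix of~\eqref{eq:delta}, the supports of the four rows are pairwise incomparable. Assign to each row the set of rectangles that meet it inside the block. These four sets are then pairwise incomparable as well. A set with three elements does not have four pairwise incomparable subsets.
\end{proof}

\section{Proofs of Proposition~\ref{prop:local} and Corollary~\ref{cor:rings}}\label{app:local}

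\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $A=R_\fp$, with maximal ideal $\fm$ and residue field $\kappa$. Choose $x_1,\dots,x_d\in\fp$ whose images form a basis of $\fm/\fm^2$. Since $\dim A>0$, the ideal $\fm$ is not nilpotent, so we may assume that $x_1$ is not nilpotent. If $d=1$, then $A$ would be regular of dimension one. So either $d\ge3$, or $d=2$ and $A$ is not regular.

In each case we shall define a square matrix $G$ over $R$, a column $\mathbf x$ with first entry $x_1$ such that $G\mathbf x=0$, and an integer $s\ge2$. Let $X$ be the matrix of the same size as $G$ with $x_1^s$ in position $(1,1)$ and zeros elsewhere. Put
\[
P_0=\begin{pmatrix}I&0\\0&G\end{pmatrix},\quad
Q_0=\begin{pmatrix}G\tp&X\\0&I\end{pmatrix},\quad
\alpha=\begin{pmatrix}-\mathbf x\tp&\mathbf x\tp X\end{pmatrix},\quad
\beta=\begin{pmatrix}0\\\mathbf x\end{pmatrix}.
\]
Then $P_0\beta=0$, $\alpha Q_0=0$ and $\alpha\beta=x_1^{s+2}$. So (G2) holds, and (G3) is vacuous. For (G1), we must show that for all $j$ and $k$ the matrix
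\[
H=I_j\oplus H_0^{\oplus k},\qquad\text{where }H_0=P_0Q_0=\begin{pmatrix}G\tp&X\\0&G\end{pmatrix},
\]
is full. It is enough to do so over $A$ or over its completion $\hat A$.

\medskip\noindent\emph{Case $d\ge3$.} Take $s=2$ and
\[
G=\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&0\end{pmatrix},\qquad
\mathbf x=\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}.
\]
Suppose $H=YZ$ over $A$ with inner dimension $m<j+6k$. Let $Y'$ consist of the last $6k$ rows of $Y$, and $Z'$ of the last $6k$ columns of $Z$. Bars denote reduction modulo $\fm$. From $\bar Y\bar Z=I_j\oplus0$ we get $\bar Y'\bar Z=0$, so $\rk\bar Y'+\rk\bar Z\le m$. The first $j$ rows of $\bar Y$ annihilate $\bar Z'$ and give $I_j$ on the first $j$ columns of $\bar Z$. So $\rk\bar Z=j+\rk\bar Z'$, and hence $\rk\bar Y'+\rk\bar Z'<6k$. Let $U$ be the left kernel of $\bar Y'$ and $V$ the right kernel of $\bar Z'$. These subspaces of $\kappa^{6k}$ satisfy
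\begin{equation}\label{eq:shrunk}
\dim U+\dim V>6k .
\end{equation}

Modulo $\fm^2$, the matrix $Y'Z'=H_0^{\oplus k}$ is block diagonal with blocks $\pm G$. Write this block diagonal matrix as $x_1G_1+x_2G_2+x_3G_3$, where the $G_i$ have entries $0$ and $\pm1$. If $\xi$ and $\eta$ lift vectors of $U$ and $V$, then $\xi Y'$ and $Z'\eta$ have entries in $\fm$, so $\xi Y'Z'\eta\in\fm^2$. As $x_1,x_2,x_3$ are independent in $\fm/\fm^2$, it follows that $\bar\xi G_i\bar\eta=0$ for $i=1,2,3$.

Let $T_1=I_2$, $T_2=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $T_3=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The $12k\times12k$ matrix $\Gamma=\sum_iG_i\otimes T_i$ over $\kappa$ pairs $U\otimes\kappa^2$ and $V\otimes\kappa^2$ to zero. But $\Gamma$ is invertible. Indeed, up to sign, each diagonal block is $G$ with $T_i$ in place of $x_i$. A vector $(v_1,v_2,v_3)$ in the kernel of such a block satisfies $v_2=T_2v_1$, $v_3=T_3v_1$ and $(T_3T_2-T_2T_3)v_1=0$, and $T_3T_2-T_2T_3=\operatorname{diag}(-1,1)$ is invertible. Hence $2\dim U+2\dim V\le12k$, contradicting~\eqref{eq:shrunk}.

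\medskip\noindent\emph{Case $d=2$, with $A$ not regular.} By the Cohen structure theorem, $\hat A=B/\mathfrak a$, where $(B,\fn)$ is a regular local ring of dimension two and $0\ne\mathfrak a\subseteq\fn^2$. Since $B$ is regular, the $\fn$-adic order extends to a valuation $\nu$ on its field of fractions. For a matrix, $\nu$ denotes the least value of an entry. Tildes denote chosen lifts from $\hat A$ to $B$, so that $\fn=(\tilde x_1,\tilde x_2)$. Let $s\ge2$ be the least order of an element of $\mathfrak a$.

We claim that there are $y_1,y_2\in R$ with
\[
y_1x_1+y_2x_2=0\ \text{ in }R,\qquad\nu(\tilde y_1\tilde x_1+\tilde y_2\tilde x_2)=s .
\]
Take $h\in\mathfrak a$ of order $s$ and write $h=h_1\tilde x_1+h_2\tilde x_2$. The image of $(h_1,h_2)$ is a relation between $x_1$ and $x_2$ over $\hat A$. As $\hat A$ is flat over $R$, this relation is an $\hat A$-linear combination of relations $(y_1,y_2)$ over $R$. So, modulo $\fn\mathfrak a\subseteq\fn^{s+1}$, the element $h$ is a $B$-linear combination of the corresponding elements $\tilde y_1\tilde x_1+\tilde y_2\tilde x_2$. These lie in $\mathfrak a$, so one of them has order exactly $s$. This proves the claim. Since $s\ge2$ and $\tilde x_1,\tilde x_2$ are independent modulo $\fn^2$, we have $\tilde y_1,\tilde y_2\in\fn$.

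Take
\[
G=\begin{pmatrix}x_2&-x_1\\y_1&y_2\end{pmatrix},\qquad\mathbf x=\begin{pmatrix}x_1\\x_2\end{pmatrix}.
\]
Lift $G$, $X$, $H_0$ and $H$ to $B$ by replacing $x_i$ and $y_i$ with $\tilde x_i$ and $\tilde y_i$. Then $\nu(\tilde G)\ge1$ and $\nu(\det\tilde G)=s$, so $\nu(\tilde G^{-1})\ge1-s$. The off-diagonal block of $\tilde H_0^{-1}$ is $-(\tilde G\tp)^{-1}\tilde X\tilde G^{-1}$, and it has value at least $s+2(1-s)=2-s$. Therefore $\nu(\tilde H^{-1})\ge1-s$.

Suppose $H=YZ$ over $\hat A$. Then $\tilde Y\tilde Z=\tilde H+\Theta$, where $\Theta$ has entries in $\mathfrak a$. So
\[
\tilde Y\tilde Z=\tilde H\,(I+\tilde H^{-1}\Theta),\qquad\nu(\tilde H^{-1}\Theta)\ge1 .
\]
The determinant of $I+\tilde H^{-1}\Theta$ is $1$ plus terms of positive value, so it is non-zero. Hence $\tilde Y\tilde Z$ is invertible over the field of fractions of $B$. The inner dimension is therefore at least the size of $H$.
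\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
Suppose the Noetherian ring $R$ has no gadget. If $e\ne0,1$ were an idempotent, then $P_0=Q_0=e$ and $\alpha=\beta=1-e$ would be a gadget. Indeed, (G2) is clear, and (G1) follows by reducing modulo a maximal ideal that contains $1-e$. So the spectrum of $R$ is connected.

By Proposition~\ref{prop:local}, the localisation at each prime of positive height is regular of dimension at most two, and in particular it is a domain. So no prime contains two distinct minimal primes. The finitely many irreducible components of the spectrum are thus disjoint. By connectedness there is only one, so $R$ has a unique minimal prime.

If that prime is maximal, then $R$ is Artinian and local. Otherwise all maximal ideals have positive height, and $R$ is regular of dimension at most two. Being reduced and having a unique minimal prime, it is a domain.
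\end{proof}

\section{Proofs of Lemma~\ref{lem:recite} and Proposition~\ref{prop:noncanc}}

\begin{proof}[Proof of Lemma~\ref{lem:recite}]
Call a word $a^iba^jb$ a \emph{block}. The NFA $\aut U$ has states $s_0,\dots,s_{t-1}$ and $r_0,\dots,r_{2t+1}$. The state $s_0$ is the only initial and the only accepting state. The transitions, for all indices in range, are
\[
s_i\xrightarrow{a}s_{i+1},\qquad s_i\xrightarrow{b}r_j,\qquad r_j\xrightarrow{a}r_{j-1},\qquad r_0\xrightarrow{b}s_0 .
\]
Every accepted word is a sequence of blocks, and on the block $a^iba^jb$ an accepting run must use $s_i\xrightarrow{b}r_j$. So $\aut U$ is unambiguous. For a table
\[
A\colon\{0,\dots,t-1\}\times\{0,\dots,t\}\to\{0,1\},
\]
let $\aut U_A$ retain, among the transitions $s_i\xrightarrow{b}r_j$, only those with $j=2h+A(i,h)$ for some $h$.

Let $L$ consist of the words $a^{i_0}ba^{j_0}b\cdots a^{i_{m-1}}ba^{j_{m-1}}b$ such that $m$ is a positive multiple of both $t$ and $t+1$, and
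\[
i_l=l\bmod t,\qquad\lfloor j_l/2\rfloor=l\bmod(t+1)\qquad(0\le l<m).
\]
Such a word is accepted by $\aut U_A$ if and only if $j_l\bmod2=A(l\bmod t,\;l\bmod(t+1))$ for all $l$. By the Chinese remainder theorem, these conditions involve every entry of $A$. So a word of $L$ is accepted by at most one $\aut U_A$. Each $\aut U_A$ accepts a word of $L$ with $m=t(t+1)$. Also, $\eps\notin L$.

It remains to accept the complement of $L$ with $O(t)$ states. We let $\aut N$ be the union of four automata. For each $h\in\{t,t+1\}$, a deterministic automaton counts the letters $b$ modulo $2h$ and remembers the last letter, if any. It accepts the words that are not a sequence of blocks whose number is a positive multiple of $h$.

The third automaton detects a wrong $i_l$. It has an accepting sink and states $d_{-1},d_0,\dots,d_{t-1}$. The letter $a$ leads from $d_h$ to $d_{\max(h-1,-1)}$, and $b$ leads from $d_h$ to the sink if $h\ne0$. For $h\ge0$, the state $d_h$ thus accepts the words that begin with $a^ib$ for some $i\ne h$. The automaton runs the counter modulo $2t$, and at the start of block $l$ it may move silently to $d_{l\bmod t}$.

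The fourth automaton detects a wrong $j_l$ in the same way. It has an accepting sink and states $d'_{-2},\dots,d'_{2t}$. The letter $a$ leads from $d'_h$ to $d'_{\max(h-1,-2)}$, and $b$ leads from $d'_h$ to the sink if $h\notin\{0,-1\}$. The automaton runs the counter modulo $2(t+1)$, and just after the first $b$ of block $l$ it may move silently to $d'_{2(l\bmod(t+1))}$. Silent moves can be eliminated without adding states.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noncanc}]
Choose $x,y,c\in S$ with $x+c=y+c$ and $x\ne y$. Replacing one summand at a time gives
\begin{equation}\label{eq:absorb}
ix+jy+c=(i+j)y+c\qquad\text{for all }i,j\in\N .
\end{equation}
Define $4\times4$ matrices $\mathsf K$ (`keep') and $\mathsf E$ (`erase') with entries $0$ and $1$ by their action on rows $\xi\in S^4$:
\[
\xi\mathsf K=(\xi_1+\xi_4,\ \xi_2+\xi_3,\ 0,\ 0),\qquad
\xi\mathsf E=(\xi_2+\xi_3,\ \xi_2+\xi_3,\ 0,\ 0).
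\]
Call $\xi$ \emph{balanced} if $\xi_1+\xi_4=\xi_2+\xi_3$. In that case $\xi\mathsf K=\xi\mathsf E$, and this row is balanced too. Sums of balanced rows are balanced, and so are the rows of $\Delta$.

\medskip\noindent\emph{The core.} Take $\aut U$, $\aut U_A$ and $\aut N$ from Lemma~\ref{lem:recite}. Write $\aut U=(u,M,v)$ with $k$ states and $\aut N=(u',M',v')$ with $k'$ states. The core has $\rho=4k+k'+1$ states: a group of four for each state of $\aut U$, then the states of $\aut N$, and one last state. Put
\[
N_\sigma=(M_\sigma\otimes\mathsf E)\oplus M'_\sigma\oplus(1).
\]
The matrix $P$ has $\rho$ \emph{ordinary} rows, which form $\Delta^{\oplus k}\oplus I_{k'+1}$, and the \emph{probe} row
\[
\bigl(u\otimes(x,y,0,0),\ \ cu',\ \ c\bigr).
\]
The matrix $Q$ has $\rho$ \emph{ordinary} columns, which form $I_\rho$ with its last row replaced by a row of ones. It also has the \emph{probe} column, whose three parts are $v\otimes(1,0,0,0)\tp$, $v'$ and $0$.

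The ordinary rows and columns give the submatrix
\[
\begin{pmatrix}\Delta^{\oplus k}\oplus I_{k'}&0\\1\ \cdots\ 1&1\end{pmatrix}
\]
of $PQ$. Since $S$ is not cancellative, it is not a ring. So the core is tight by Lemma~\ref{lem:boolean}.

\medskip\noindent\emph{The variants.} The variant for $A$ has the same $P$ and $Q$. Its matrices $N^A_\sigma$ are obtained from $N_\sigma$ by replacing $\mathsf E$ with $\mathsf K$ in every block that corresponds to a transition of $\aut U_A$. We compute its fault set. There is no fault at $w=\eps$, so let $w\ne\eps$.

An ordinary row of $P$ is balanced on every group. By induction on $w$, its images under $N_w$ and $N^A_w$ are equal and balanced on every group. So ordinary rows give no faults.

Consider the probe row. Suppose $\aut U$ has $i+j$ runs on $w$ from its initial state to a state $r$, of which $i$ lie in $\aut U_A$. By induction on $w$, the image of the probe row under $N^A_w$ is
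\[
\bigl(ix+jy,\ (i+j)y,\ 0,\ 0\bigr)
\]
on the group of $r$. Its image under $N_w$ is $((i+j)y,(i+j)y,0,0)$ on that group. Both images are $cu'M'_w$ on the states of $\aut N$ and $c$ on the last state.

An ordinary column adds the last coordinate $c$ to at most one other coordinate. By~\eqref{eq:absorb}, it gives no fault. The probe column gives
\[
ix+jy+lc\ \text{ in the variant},\qquad(i+j)y+lc\ \text{ in the core},
\]
where $i$, $i+j$ and $l$ now count the accepting runs of $\aut U_A$, $\aut U$ and $\aut N$ on $w$. These values agree if $i=0$, and by~\eqref{eq:absorb} they agree if $l\ge1$. Otherwise $l=0$, and $i=1$ and $j=0$ by unambiguity. The two values are then $x$ and $y$, which differ.

So the faults occur exactly at the probe row, the probe column and the words of $L(\aut U_A)\setminus L(\aut N)$. These $2^{t(t+1)}$ fault sets are non-empty and pairwise disjoint. The core has dimensions $O(t)$, and Lemma~\ref{lem:frame} completes the proof.
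\end{proof}

\section{Proofs for Section~\ref{sec:length}}

For automata $(u,M,v)$ and $(u',M',v')$ over a ring, the \emph{difference automaton} has initial vector $(u,-u')$, matrices $M_\sigma\oplus M'_\sigma$, and final vector $v$ stacked on $v'$. Its behaviour vanishes exactly on the words where the two automata agree.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $0=\fq_1\cap\dots\cap\fq_r$ be a primary decomposition in $S^\pm$, and let $\fp_i$ be the radical of $\fq_i$. Each $S^\pm/\fq_i$ embeds in its localisation at $\fp_i$, which is Artinian. So $S$ embeds in an Artinian ring $R$, of length $l$ say. Let $(u,M,v)$ be the difference automaton, over $R$, of two automata with at most $n$ states. The spans $U_j$ of the vectors $uM_x$ with $|x|\le j$ form a chain in a module of length at most $2ln$. So $U_j=U_{j+1}$ for some $j\le2ln$, and this module contains every $uM_w$. If the behaviour vanishes on $\Sigma^{\le2ln}$, it therefore vanishes everywhere.
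\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Put $D=(|\Sigma|+2)m^4$, and grade the free non-commutative ring $\Z\langle\Sigma\rangle$ by length. For non-empty words $w_1,\dots,w_r$ and central indeterminates $t_1,\dots,t_r$, expand $(t_1w_1+\dots+t_rw_r)^m$. The coefficient of each monomial in the $t_i$ is a homogeneous element of $\Z\langle\Sigma\rangle$. Let $\mathcal J$ be the two-sided ideal generated by all these coefficients, for all choices of $r$ and the $w_i$.

Let $G$ be the component of degree $D$ of $\Z\langle\Sigma\rangle/\mathcal J$. It is a finitely generated abelian group. For a prime $p$, let $\F$ be the algebraic closure of $\F_p$. The part of positive degree of $(\Z\langle\Sigma\rangle/\mathcal J)\otimes\F$ is an algebra with $|\Sigma|$ generators in which every $m$-th power vanishes. By Theorem~\ref{thm:domokos}, $G\otimes\F=0$, so $G=pG$. As this holds for every $p$, we have $G=0$. Thus every word of length $D$ is an integer combination of elements $xgy$ of degree $D$, where $x,y$ are words and $g$ is one of the generators of $\mathcal J$.

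Let $g$ be the coefficient of the monomial $t^{\mathbf i}$ in $(\sum_jt_jw_j)^m$, and put $Y=\sum_jt_jM_{w_j}$. By the Cayley--Hamilton theorem, $Y^m=\sum_{h<m}c_hY^h$ with $c_h\in R[t_1,\dots,t_r]$. The coefficient of $t^{\mathbf i}$ on the left is the value of $g$ at the matrices $M_\sigma$. On the right, it is a linear combination of matrices $M_z$, where $z$ is a product of words $w_j$ whose multiplicities form a proper divisor of $t^{\mathbf i}$. Since the $w_j$ are non-empty, $|z|<\deg g$.

Hence $M_w$ is a linear combination of matrices of shorter words whenever $|w|=D$. Induction on $|w|$ gives the claim for all longer words.
\end{proof}

\section{Remaining proofs}\label{app:rest}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The upper bound is given by Propositions~\ref{prop:chain} and~\ref{prop:regular} with $k=0$, and the lower bound by Example~\ref{ex:quadratic}.

(2) The upper bound is Lemma~\ref{lem:linear}. There is a gadget by Corollary~\ref{cor:rings} if $S$ is a ring, and by Proposition~\ref{prop:nonring} if it is not. The lower bound follows from Proposition~\ref{prop:lock}.

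(3) The lower bound is Proposition~\ref{prop:noncanc}. If $S$ is finite, automata with at most $n$ states have at most $|S|^{|\Sigma|n^2+2n}$ behaviours. Choosing one distinguishing word for each incorrect behaviour gives an $n$-complete test suite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
If $S$ is cancellative, apply Proposition~\ref{prop:span} to the difference automaton over $S^\pm$, which has at most $2n$ states.

Otherwise, let $x+c=y+c$ with $x\ne y$. Identify $\{a,b\}$ with $\F_2$. Take a non-zero sequence that satisfies the linear recurrence given by a primitive polynomial of degree $k$. Its factors $z_0,\dots,z_{2^k-2}$ of length $k$, starting at the first $2^k-1$ positions, are distinct. Let $\aut N$ accept the words that do not begin with $z_0$, or do not end with $z_{2^k-2}$, or contain $k+1$ consecutive letters violating the recurrence. Each condition can be checked with $O(k)$ states; for the last one, the NFA guesses the position and keeps a parity bit. The words rejected by $\aut N$ are the prefixes of the sequence that end with $z_{2^k-2}$. The shortest has length $2^k+k-2$.

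Let $l(w)$ be the number of accepting runs of $\aut N$ on $w\in\{a,b\}^*$. The functions $x+l(w)c$ and $y+l(w)c$ are behaviours of automata with $O(k)$ states. They differ exactly on the words rejected by $\aut N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
The upper bound is Lemma~\ref{lem:linear} for $S=\R_{\ge0}$. For the lower bound, take the $n$-state automata over $\R_{\ge0}$ constructed in Appendices~\ref{app:frame} and~\ref{app:lock} from the gadget of Proposition~\ref{prop:nonring}. Their initial and final vectors are unit vectors, and their transition weights lie in $\{0,1,2\}$. Divide all transition weights by $2n$, and send the missing probability to a new sink with final weight $0$. This gives probabilistic automata with $n+1$ states. Every behaviour is multiplied by $(2n)^{-|w|}$, so the $2^{\Omega(n)}$ implementations still differ from the specification on non-empty, pairwise disjoint sets.

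It remains to check that the new specification is minimal. Its behaviour vanishes on all words beginning with $ba$. In any equivalent probabilistic automaton, some state is reached on $ba$ with positive probability, and that state accepts every word with probability $0$. Delete it and multiply the transition weights by $2n$. The result is an automaton over $\R_{\ge0}$ equivalent to the original specification, so it has at least $n$ states.
\end{proof}

\end{document}
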